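\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\kbar}{{\overline{k}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\title[Non-$n$-th powers with few unknowns]{Defining the non-$n$-th powers of a number field with five unknowns}
\author{Claude}
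\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11G35, 14G05}

\begin{document}

\begin{abstract}
We show that, for every $n\geq 2$, the non-$n$-th powers of a number field $k$ have a diophantine definition with five unknowns, provided that elliptic curves over $k$ with a point of order $2$ and $2^\infty$-Selmer corank one have finite $2$-primary Tate--Shafarevich group. For $k=\Q$ this proviso is a recent theorem. Under Schinzel's hypothesis, we show that three unknowns suffice over every number field. Both proofs detect $p$-th powers, for an arbitrary odd prime $p$, by a Brauer--Manin obstruction of order $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. A subset $A\subseteq k$ is \defi{diophantine with $N$ unknowns} if there is a polynomial $F\in k[t,x_1,\dots,x_N]$ such that
\[
A=\{\,t\in k : F(t,x_1,\dots,x_N)=0\text{ for some }x_1,\dots,x_N\in k\,\}.
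\]
This note asks how small $N$ can be when $A$ is the set $k^\times\setminus k^{\times n}$ of non-$n$-th powers.

Poonen used Ch\^atelet surfaces to show that this set is diophantine for $n=2$~\cite{PoonenSquares}. V\'arilly-Alvarado and Viray treated all $n$ under Schinzel's hypothesis~\cite[Theorem~1.1 and Corollary~1.2]{VAV}, and Colliot-Th\'el\`ene and Van Geel removed the hypothesis~\cite{CTVG}. Dittmann extended the result to polynomials without a root over any global field~\cite{Dittmann}. These proofs detect $p$-th powers with central simple algebras of degree $p$, and the number of unknowns grows with $p$. A bound independent of $n$ follows from the recent theorem that $\Z$ is diophantine in $k$; see~\cite{BBQ,BB}, where the case of general $k$ relies on the announced proof of the $abc$ conjecture. The bounds obtained this way are large. Over $\Q$, Fehm and Hu record the unoptimized figure $2801$, valid for all diophantine sets~\cite[Remark~1.3]{FH}, and Sun's definition of $\Z$ alone takes $26$ unknowns~\cite{Sun26}.

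We use quaternion algebras for every $p$. If $Z=z^p$, then $1-Z$ acquires the factor $1+z+\dots+z^{p-1}$, and this factor gives rise to a Brauer--Manin obstruction of order $2$. The prime $p$ then affects the degrees of our varieties but not their dimensions. In \S\ref{sec:counting} we reduce the problem to a statement about one prime. In \S\ref{sec:obstruction} we construct the obstruction, and in \S\ref{sec:Kummer} we prove a Hasse principle for certain Kummer surfaces. The theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:problems} describes what remains open.

\subsection{Statement of results}

Our first theorem uses a special case of the finiteness of Tate--Shafarevich groups.

\medskip
\noindent{\bf Property (F):} If $E$ is an elliptic curve over $k$ with a $k$-point of order $2$, and the $2^\infty$-Selmer group of $E$ has corank at most one, then $\Sha(E/k)[2^\infty]$ is finite.

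\begin{thm}\label{thm:five}
Let $k$ be a number field with Property \textup{(F)}. For every $n\geq2$, the set $k^\times\setminus k^{\times n}$ is diophantine with five unknowns.
\end{thm}

The pointwise $2$-converse theorem~\cite[Theorem~1.1]{OAIconverse} states that an elliptic curve over $\Q$ with a rational point of order $2$ and $2^\infty$-Selmer corank at most one has finite Tate--Shafarevich group. So $\Q$ has Property (F), and we obtain the following.

\begin{cor}\label{cor:Q}
For every $n\geq 2$, the set $\Q^\times\setminus\Q^{\times n}$ is diophantine with five unknowns.
\end{cor}

The finiteness of Tate--Shafarevich groups over all number fields has also been announced (see~\cite{Parity}, where it is applied). Granting it, Theorem~\ref{thm:five} applies to every $k$. We have not verified these recent preprints, so we keep (F) explicit. It is used only in the last step of the proof of Proposition~\ref{prop:Kummer}.

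Under the hypothesis made in~\cite{VAV}, we can do better.

\begin{thm}\label{thm:three}
Let $k$ be a number field and let $n\geq2$. If $n$ is a power of $2$, or if Schinzel's hypothesis holds, then $k^\times\setminus k^{\times n}$ is diophantine with three unknowns.
\end{thm}

One unknown never suffices. Indeed, a set defined with one unknown is thin or cofinite, and by Hilbert's irreducibility theorem $k^\times\setminus k^{\times n}$ is neither. So the bound in Theorem~\ref{thm:three} is within one of the optimum. We do not determine the optimum.

The overall strategy is Poonen's~\cite{PoonenSquares}: find a family of twists in which the trivial twist is obstructed and almost all others have points. For the prime $2$ we only adjust his construction. The descent in \S\ref{sec:Kummer} is an instance of Swinnerton-Dyer's method for Kummer surfaces~\cite{SSD,HS}, with twisting arguments like those of~\cite{MR,Klagsbrun}. The use of quadratic twists to impose a condition at every place where a given element has odd valuation is inspired by~\cite{OAIH10}. The closest earlier work in method is Sun's definition of $\Q\setminus\Z$ with three unknowns~\cite{Sun3}, which combines a simultaneous descent on two curves with~\cite{OAIconverse}.

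\subsection{Notation}

We identify a finite place $v$ of $k$ with its normalized valuation, and write $k_v$, $\OO_v$, $\F_v$ for the completion, its valuation ring and its residue field. A place is \defi{odd} if it is finite and does not divide $2$. The Hilbert symbol is $(\,\cdot\,,\cdot\,)_v$. We write $x\sim y$ if $x/y$ is a nonzero square in the field under discussion, and $\langle x,y,\dots\rangle$ for the group of square classes generated by $x,y,\dots$. Recall that $1+x\sim1$ in $k_v$ whenever $v(x)>v(4)$. For an odd place $\ell$ and $x$ of even valuation at $\ell$, we put $(x/\ell)=1$ if $x\sim 1$ in $k_\ell$, and $(x/\ell)=-1$ otherwise. Finally, we set
\[
f_B(x):=x^2+2x+B=(x+1)^2-(1-B).
\]
Every nonzero value of $f_B$ is a norm from $k(\sqrt{1-B})$.

\section{Counting unknowns}\label{sec:counting}

Let $N\geq1$. We say that $A\subseteq k$ has \defi{width at most $N$} if there is an affine $k$-scheme $V$ of finite type and a quasi-finite morphism $(\pi_1,\dots,\pi_N)\colon V\to\Aff^N_k$ with $A=\pi_1(V(k))$. This property is preserved by finite unions and by taking images under $t\mapsto\tau t^d$, for $\tau\in k^\times$ and $d\geq1$. Every coset of $k^{\times d}$ has it. The next lemma is a form of the comparison between existential rank and fiber dimension in~\cite{DDF}.

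\begin{lemma}\label{lem:width}
A set of width at most $N$ is diophantine with $N$ unknowns.
\end{lemma}

\begin{proof}
Embed $V$ in an affine space. The geometric fibers of $V\to\Aff^N_k$ have bounded cardinality, so there is a finite set $\Lambda$ of linear forms over $k$ such that each fiber is mapped injectively by some $\lambda\in\Lambda$. A point $Q\in k^N$ then lifts to $V(k)$ if and only if there exist $\eta\in k$ and $\lambda\in\Lambda$ such that exactly one geometric point above $Q$ satisfies $\lambda=\eta$; such a point is Galois invariant. By quantifier elimination over $\kbar$, this is a quantifier-free condition on $(Q,\eta)$ with coefficients in $k$. Quantifying over $\eta$ and the last $N-1$ coordinates of $Q$ gives an existential definition with $N$ quantifiers. As $N\geq1$, it can be replaced by a single equation in $N$ unknowns~\cite[\S\S1 and 3]{DDF}.
\end{proof}

To pass from primes to prime powers we must keep track of roots of unity. For a prime $p$, call $D\subseteq k^\times$ \defi{$p$-admissible} if it is the union of all but finitely many cosets of $k^{\times p}$ and is disjoint from $\mu_{p^\infty}(k)\,k^{\times p}$.

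\begin{lemma}\label{lem:reduction}
Suppose that for each prime $p\mid n$ there is a $p$-admissible set of width at most $N$. Then $k^\times\setminus k^{\times n}$ is diophantine with $N$ unknowns.
\end{lemma}

\begin{proof}
The set $k^\times\setminus k^{\times n}$ is the union of the sets $k^{\times p^j}\setminus k^{\times p^{j+1}}$ with $j\geq 0$ and $p^{j+1}\mid n$. Such a set is the image of $k^\times\setminus\mu_{p^j}(k)\,k^{\times p}$ under $t\mapsto t^{p^j}$. The latter set is the union of any given $p$-admissible set and finitely many cosets of $k^{\times p}$. Hence $k^\times\setminus k^{\times n}$ has width at most $N$, and Lemma~\ref{lem:width} applies.
\end{proof}

\section{An obstruction of order $2$ that detects $p$-th powers}\label{sec:obstruction}

In this section $p$ is an odd prime and $\Phi(z):=1+z+\dots+z^{p-1}$. Let $p^e$ be the order of $\mu_{p^\infty}(k)$, and let $k_1:=k(\mu_{p^{e+1}})$. This is a nontrivial abelian extension of $k$.

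\subsection{An auxiliary rational function}

Call a finite place $v_0\nmid 2p$ \defi{suitable} if it does not split completely in $k_1$ and there is a $v_0$-adic unit $b_0\in k$ such that
\begin{equation}\label{eq:b0}
-b_0,\quad 1-b_0,\quad \Phi(b_0)\quad\text{are nonsquare units at }v_0.
\end{equation}
The polynomial $z(1-z)\Phi(z)$ is separable modulo $v_0$. By Weil's bound for character sums, $b_0$ therefore exists once $\#\F_{v_0}$ is large. The splitting condition says that reduction maps $\mu_{p^\infty}(k)$ isomorphically onto the $p$-primary part of $\F_{v_0}^\times$.

For the rest of the section we fix the following data:
\begin{itemize}
\item a suitable place $v_0$;
\item an element $b_0\in k^\times\setminus k^{\times2}$ satisfying~\eqref{eq:b0};
\item a finite set $S$ of places containing $v_0$ and the archimedean places, such that $2$, $p$ and $b_0$ are units outside $S$.
\end{itemize}
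Let $S_0$ be the set of finite places in $S\setminus\{v_0\}$, and let $\Gamma:=k^\times\cap k_{v_0}^{\times p}$.

\begin{lemma}\label{lem:g}
There is a $\psi\in k(u)$ with $\psi(0)\neq0,\infty$ such that $g(u):=\psi(u)^p/u$ has the following property. If $u\in\OO_{v_0}^{\times p}$, then $v_0(g(u)-1)>0$. If $u\in k_{v_0}^\times\setminus\OO_{v_0}^{\times p}$ is not a pole of $g$, then $v_0(g(u))<0$.
\end{lemma}

\begin{proof}
Write $\F=\F_{v_0}$. Take $\psi=\psi_0/\psi_1$, where $\psi_0,\psi_1\in k[u]$ are monic and $v_0$-integral, $\deg\psi_0>\deg\psi_1$, and the reductions are chosen as follows. Let $\overline\psi_1=\prod(u-\alpha)$, with $\alpha$ running over $\F^\times\setminus\F^{\times p}$. By interpolation, choose $\overline\psi_0$ with no zero in $\F$ and with $\overline\psi_0(\alpha)^p=\alpha\,\overline\psi_1(\alpha)^p$ for all $\alpha\in\F^{\times p}$. Both assertions are then clear when $u$ is a unit. If $v_0(u)>0$, then $v_0(g(u))=-v_0(u)<0$. If $v_0(u)<0$, then $v_0(g(u))\leq(p-1)v_0(u)<0$.
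\end{proof}

Write $g=g_1/g_2$ with $g_1,g_2\in k[u]$ coprime. Note that $g$ has a simple pole at $0$.

\begin{lemma}\label{lem:Z}
There exist a power of two $m\geq8$ and an element $b\in b_0k^{\times2}$ with $v_0(b-b_0)>0$ such that the function
\[
Z(u):=b^p\,g(u)^m
\]
has the following properties.
\begin{enumerate}
\item[(i)] For $v\in S_0$, every integer congruent to $v(b)$ modulo $m$ has absolute value greater than $v(4)$. Moreover $4\mid v(b)$ if $v(b_0)=0$.
\item[(ii)] For $v\in S_0$, every coset of $k_v^{\times p}$ contains an element $u$ with $v(4)<v(Z(u))<\infty$.
\item[(iii)] The polynomial $P:=g_2^m-b^pg_1^m=g_2^m(1-Z)$ is irreducible over $k$, and $P(0)\sim-b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ with $m/2-1>v(4)$ for all $v\in S_0$. For each $v\in S_0$, choose representatives $u$ of the finite group $k_v^\times/k_v^{\times p}$ that are not zeros or poles of $g$. Let $M\equiv m/2\pmod m$ be so large that $pM+m\,v(g(u))>v(4)$ for all of them. Put $b=b_0\gamma^2$, where $\gamma\in k^\times$ satisfies
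\[
v_0(\gamma-1)>0,\qquad v(b_0\gamma^2)\in\{M,M+1\}\quad\text{for }v\in S_0.
\]
Then (i) and (ii) hold.

The function $b_0^pg^m$ is not a square in $k(u)$, because $b_0$ is not a square. It is not a $p$-th power, because its order at $0$ is $-m$. Hence $g_2^m-b_0^p\gamma^{2p}g_1^m$ is irreducible as a polynomial in $\gamma$ and $u$. Hilbert's irreducibility theorem is compatible with weak approximation~\cite{Ekedahl}, so we may choose $\gamma$ as above with $P$ irreducible. Finally, $P(0)=-b^pg_1(0)^m\sim-b_0$.
\end{proof}

By~\eqref{eq:b0}, the element $1-b_0^p=(1-b_0)\Phi(b_0)$ is a square unit at $v_0$. So for $u\in k_{v_0}^\times$ not a pole of $g$, Lemma~\ref{lem:g} gives, in $k_{v_0}$,
\begin{equation}\label{eq:atv0}
1-Z(u)\sim
\begin{cases}
1&\text{if }u\in\OO_{v_0}^{\times p},\\
-b_0&\text{otherwise.}
\end{cases}
\end{equation}
We call $u$ \defi{regular} if $u\neq0$ and $Z(u)\neq0,1,\infty$.

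\subsection{The obstruction}

\begin{prop}\label{prop:obstruction}
Let $u\in k$ be regular and put $Z=Z(u)$. Let $a\in k^\times$ be such that $v_0(a)$ is odd and $(a,1-Z)_v=1$ for all places $v$.
\begin{enumerate}
\item[(i)] We have $u\in\Gamma$.
\item[(ii)] If $u\in k^{\times p}$, then there exist $z\in k$ with $z^p=Z$ and a place $v\notin S$ such that $v(z)=0$, $v(a)$ is odd, and $(a,\Phi(z))_v=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $(a,-b_0)_{v_0}=-1$, formula~\eqref{eq:atv0} forces $u\in\OO_{v_0}^{\times p}$. This proves (i), and shows that $Z\equiv b_0^p$ modulo $v_0$.

Suppose that $u=x^p$ with $x\in k$. Then $b\,(\psi(u)/x)^m$ is a $p$-th root of $Z$. As $v_0$ is suitable, we can multiply it by an element of $\mu_p(k)$ to get a $p$-th root $z$ of $Z$ that is congruent to $b_0$ modulo $v_0$. By~\eqref{eq:b0}, we have $(a,\Phi(z))_{v_0}=-1$. Hilbert reciprocity gives a second place $v$ with $(a,\Phi(z))_v=-1$.

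This place is finite, since $\Phi$ is positive on the real line. If $|v(z)|>v(4)$, then $\Phi(z)=z^{p-1}\Phi(1/z)$ is a square in $k_v$, which is impossible. For places of $S_0$ we have $v(z)\equiv v(b)\pmod m$, so Lemma~\ref{lem:Z}(i) shows that $v\notin S_0$. Thus $v\notin S$ and $v(z)=0$.

Suppose that $v(a)$ is even. Then $a$ is not a square in $k_v$, and $v(\Phi(z))$ is odd and positive. Since $\Phi(1)=p$ is a unit at $v$, so is $1-z$. Hence $v(1-Z)$ is odd and $(a,1-Z)_v=-1$, contrary to assumption.
\end{proof}

The equations we build from Proposition~\ref{prop:obstruction} will only capture elements of $\Gamma$. This is enough.

\begin{lemma}\label{lem:cosets}
Let $D_1\subseteq\Gamma\setminus k^{\times p}$ be the union of all but finitely many of the cosets of $k^{\times p}$ in $\Gamma$. If $D_1$ has width at most $N$, then so does some $p$-admissible set.
\end{lemma}

\begin{proof}
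Choose representatives $\tau$ for the finite group $k^\times/\Gamma$, taking $\tau\in\mu_{p^\infty}(k)$ whenever possible, and put $D=\bigcup_\tau\tau D_1$. This is the union of all but finitely many cosets of $k^{\times p}$. If $\tau D_1$ meets $\mu_{p^\infty}(k)\,k^{\times p}$, then $\tau\in\mu_{p^\infty}(k)$, and so $D_1$ meets $\Gamma\cap\mu_{p^\infty}(k)\,k^{\times p}$. Since $v_0$ is suitable, this intersection is $k^{\times p}$, a contradiction.
\end{proof}

\section{The Hasse principle for a class of Kummer surfaces}\label{sec:Kummer}

\subsection{Local conditions}

For $B\neq0,1$ and $D\neq0$, consider the elliptic curve
\[
E_{B,D}\colon\quad Y^2=X(X^2+2DX+BD^2).
\]
Its quotient by the point $(0,0)$ is $E_{1-B,-2D}$. Descent by $2$-isogeny uses the homomorphism $\delta$ from the points of $E_{B,D}$ to square classes that sends $(X,Y)$ to $X$ if $X\neq0$, and $(0,0)$ to $B$; see~\cite[\S X.4]{Silverman}. Writing $X=Dx$, we see that a point with $Y\neq0$ and image $\xi$ amounts to an element $x$ with
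\begin{equation}\label{eq:point}
f_B(x)\sim\xi\sim Dx.
\end{equation}
Let $W_v(B,D)\subseteq k_v^\times/k_v^{\times2}$ be the image of $E_{B,D}(k_v)$. It contains $B$ and depends on $D$ only up to squares. By local duality for isogenies~\cite{CasselsVIII},
\begin{equation}\label{eq:duality}
W_v(B,D)\text{ and }W_v(1-B,-2D)\text{ are exact annihilators under }(\,\cdot\,,\cdot\,)_v.
\end{equation}
For an odd place $v$, let $U_v$ be the group of square classes of even valuation. We call $v$ \defi{good} for $B$ if $v$ is odd and $v(B)=v(1-B)$ is a multiple of $4$. This common value is necessarily at most $0$.

\begin{lemma}\label{lem:local}
Let $v$ be a place of $k$, assumed to be odd in \textup{(a)--(c)}.
\begin{enumerate}
\item[(a)] If $v$ is good for $B$ and $v(D)$ is even, then $W_v(B,D)=U_v$.
\item[(b)] If $v(1-B)$ is positive and odd and $v(D)$ is even, then $W_v(B,D)$ is trivial.
\item[(c)] If $B$ is a unit, $1-B$ is a nonsquare unit and $v(D)$ is odd, then $W_v(B,D)=\langle B\rangle$.
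\item[(d)] If $(\xi,1-B)_v=1$, then $\xi\in W_v(B,D)$ for some $D\in k_v^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v(D)$ is even and that $v(B)\leq0$ is a multiple of $4$. If $v(x)$ is odd, then $v(f_B(x))=\min(2v(x),v(B))$ is even, so $Dxf_B(x)$ is not a square. Hence $W_v(B,D)\subseteq U_v$. Applying this to both $B$ and $1-B$ and using~\eqref{eq:duality} proves (a). In case (b), the group $W_v(B,D)$ lies in $U_v$ and annihilates $1-B$, so it is trivial.

In case (c), every value of $f_B$ on $k_v$ is nonzero and has even valuation. So~\eqref{eq:point} forces $v(x)$ to be odd. Then $f_B(x)\sim1$ if $v(x)<0$, and $f_B(x)\sim B$ if $v(x)>0$.

In case (d), the conic $\xi s^2=f_B(x)$ has a $k_v$-point, and hence one with $xs\neq0$. Take $D=\xi x$.
\end{proof}

For a finite set $\Sigma$ of places containing those above $2$ and $\infty$, let $k(\Sigma,2)$ be the finite group of classes in $k^\times/k^{\times2}$ with even valuation outside $\Sigma$. We will use the following standard fact twice.

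\begin{lemma}\label{lem:global}
Let $x_v\in k_v^\times$ be given for $v\in\Sigma$, and let $\ell\notin\Sigma$ be a place such that
\[
(\alpha/\ell)=\prod_{v\in\Sigma}(x_v,\alpha)_v\quad\text{for all }\alpha\in k(\Sigma,2).
\]
Then there is an $x\in k^\times$ with $x\sim x_v$ in $k_v$ for all $v\in\Sigma$, such that $\ell$ is the unique place outside $\Sigma$ at which $x$ has odd valuation.
\end{lemma}

\begin{proof}
The group of id\`eles modulo squares is self-dual under the product of the Hilbert symbols, and the image of $k^\times$ is its own annihilator~\cite[Theorem~I.4.10]{Milne}. The image of $k^\times\prod_{v\notin\Sigma}\OO_v^\times$ is closed and has annihilator $k(\Sigma,2)$, so it equals the annihilator of $k(\Sigma,2)$. By assumption it contains the id\`ele that is $x_v$ at $v\in\Sigma$, a uniformizer at $\ell$, and $1$ elsewhere.
\end{proof}

\subsection{Simultaneous descent}

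\begin{prop}\label{prop:Kummer}
Assume that $k$ has Property \textup{(F)}. Let $B_1,B_2\in k\setminus\{0,1\}$, and let $\xi_1,\xi_2,\varepsilon\in k^\times$ satisfy $\xi_i\notin\langle B_i\rangle$. Put $\calC=\{B_1,1-B_1,B_2,1-B_2\}$, and assume the following.
\begin{enumerate}
\item[(1)] There are $d_v\in k_v^\times$, units for almost all $v$, such that $\xi_1\in W_v(B_1,d_v)$ and $\xi_2\in W_v(B_2,\varepsilon d_v)$ for every place $v$.
\item[(2)] For $i=1,2$ and each $C\in\{B_i,1-B_i\}$, there is a place $v_C$, good for $B_{3-i}$, at which $C$ has positive odd valuation and both $\varepsilon$ and $d_{v_C}$ have even valuation.
\end{enumerate}
Then there exist $x_1,x_2\in k^\times$ with
\[
f_{B_1}(x_1)\sim\xi_1,\qquad f_{B_2}(x_2)\sim\xi_2,\qquad x_1x_2\sim\varepsilon\,\xi_1\xi_2.
\]
\end{prop}

\begin{proof}
For $C=B_1,\,1-B_1,\,B_2,\,1-B_2$, put $\varepsilon_C=1,\,-2,\,\varepsilon,\,-2\varepsilon$ respectively. Define
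\[
W_{C,v}:=W_v(C,\varepsilon_Cd_v),\qquad \Sel_C:=\{\,\alpha\in k^\times/k^{\times2}:\alpha\in W_{C,v}\text{ for all }v\,\}.
\]
The groups $\Sel_C$ are finite by Lemma~\ref{lem:local}(a). Each contains the subgroup $T_C$, where $T_{B_i}:=\langle B_i,\xi_i\rangle$ and $T_{1-B_i}:=\langle1-B_i\rangle$.

Let $\chi_C$ be the character $\alpha\mapsto(-1)^{v_C(\alpha)}$, so that $\chi_C(C)=-1$. By (2) and Lemma~\ref{lem:local}(a),(b), the character $\chi_C$ is trivial on $\Sel_{C'}$, and in particular on $C'$, for every $C'\in\calC\setminus\{C\}$.

\smallskip
\textbf{Step 1: We may assume that $\Sel_C=T_C$ for all $C$.}
Suppose that $\alpha\in\Sel_C\setminus T_C$. Choose a character $\lambda$ of the group generated by $\Sel_C$ and $\calC$ that is trivial on $T_C$ and has $\lambda(\alpha)=-1$. After multiplying by some of the $\chi_{C'}$ with $C'\neq C$, we may assume that $\lambda(C')=-1$ for all $C'\neq C$. By the Chebotarev density theorem, there is an odd place $\ell$ with $(\,\cdot\,/\ell)=\lambda$ at which $\varepsilon$, $d_\ell$ and all elements of $\calC$ are units. The four local conditions at $\ell$ are equal to $U_\ell$.

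Now replace $d_\ell$ by a uniformizer. By Lemma~\ref{lem:local}(c) and~\eqref{eq:duality}, the group $W_{C,\ell}$ becomes trivial, $W_{1-C,\ell}$ becomes $k_\ell^\times/k_\ell^{\times2}$, and the other two groups remain $U_\ell$. So $\Sel_C$ shrinks: it loses $\alpha$ and keeps $T_C$. An element $\alpha'$ of the new group $\Sel_{1-C}$ satisfies $(\alpha,\alpha')_v=1$ for $v\neq\ell$ by~\eqref{eq:duality}, and hence for $v=\ell$ by reciprocity. As $(\alpha/\ell)=-1$, this gives $\alpha'\in U_\ell$. Thus the three groups other than $\Sel_C$ are unchanged. Conditions (1) and (2) still hold, and finitely many repetitions complete the step.

\smallskip
\textbf{Step 2: The local conditions come from a global twist.}
Let $\Sigma$ be a finite set of places containing those above $2$ and $\infty$, outside of which $\varepsilon$, the $d_v$ and the elements of $\calC$ are units. Consider the character $\lambda(\alpha)=\prod_{v\in\Sigma}(d_v,\alpha)_v$ of $k(\Sigma,2)$. Multiplying $d_{v_C}$ by a nonsquare unit multiplies $\lambda$ by $\chi_C$. It changes no local condition, by Lemma~\ref{lem:local}(a),(b) and~\eqref{eq:duality}. We may therefore assume that $\lambda(C)=-1$ for all $C\in\calC$.

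Choose $\ell\notin\Sigma$ with $(\,\cdot\,/\ell)=\lambda$. Lemma~\ref{lem:global} gives $d\in k^\times$ with $d\sim d_v$ for $v\in\Sigma$, whose valuation outside $\Sigma$ is odd only at $\ell$. Then $W_v(C,\varepsilon_Cd)=W_{C,v}$ for all $C$ and $v$. This is clear on $\Sigma$, and it follows from Lemma~\ref{lem:local}(c) at $\ell$ and from Lemma~\ref{lem:local}(a) elsewhere.

\smallskip
\textbf{Step 3: The classes $\xi_i$ come from rational points.}
Fix $i$. Let $E=E_{B_i,\,\varepsilon_{B_i}d}$, let $\phi\colon E\to E'$ be the quotient by $(0,0)$, and let $\hat\phi$ be the dual isogeny. By Steps 1 and 2, the Selmer groups of $\hat\phi$ and $\phi$ are $T_{B_i}$ and $T_{1-B_i}$, of orders $4$ and $2$. The descent sequences give
\[
\Sha(E')[\hat\phi]\cong T_{B_i}/\delta(E(k)),\qquad \Sha(E)[\phi]\cong T_{1-B_i}/\delta(E'(k))=0.
\]
It follows that $\Sha(E')[2]=\Sha(E')[\hat\phi]$. The common rank $\rho$ of $E$ and $E'$ satisfies $2^{\rho+2}=\#\delta(E(k))\cdot\#\delta(E'(k))$, so
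\[
\rho+\dim_{\F_2}\Sha(E')[2]=1.
\]
Thus the $2^\infty$-Selmer corank of $E'$ is at most one, and $\Sha(E')[2^\infty]$ is finite by (F). The Cassels pairing on this group is then alternating and nondegenerate~\cite{CasselsIV}, so $\dim\Sha(E')[2]$ is even, hence zero. Therefore $\xi_i\in\delta(E(k))$.

Since $\xi_i\notin\langle B_i\rangle$ and $1-B_i$ is not a square, a point with image $\xi_i$ has $Y\neq0$. By~\eqref{eq:point} we obtain $x_1,x_2$ with $f_{B_1}(x_1)\sim\xi_1\sim dx_1$ and $f_{B_2}(x_2)\sim\xi_2\sim\varepsilon dx_2$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:five} and~\ref{thm:three}}\label{sec:proofs}

By Lemma~\ref{lem:reduction}, our task is to construct $p$-admissible sets of small width.

\subsection{The prime $2$}

The surface below is a variant of the one in~\cite[\S5]{PoonenChatelet}, chosen so that all twists by units are obstructed.

\begin{prop}\label{prop:two}
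Every number field has a $2$-admissible set of width at most $3$.
\end{prop}

\begin{proof}
Let $v_0\nmid30$ be a finite place at which $-1$ is a square, and let $\pi\in\OO_k$ have $v_0(\pi)=1$. Choose a totally positive $a\in480\,\OO_k$ that is a nonsquare unit at $v_0$ and lies in every other prime ideal dividing $\pi$. Choose a totally positive $c\in1+a\OO_k$ with $v_0(ac+1)>0$. Then $c$ is also a nonsquare unit at $v_0$. Put $P_1=x^2+c$ and $P_2=aP_1+1$, and let $D$ be the set of $t\in k^\times$ for which
\begin{equation}\label{eq:Chatelet}
s^2-\pi t\,r^2=P_1(x)P_2(x)\neq0
\end{equation}
has a solution in $k$. This is a union of square classes, and the coordinates $(t,x,r)$ show that it has width at most $3$.

The separable quartic $P_1P_2$ takes a nonzero square value over every $k_v$. If $v$ is archimedean or divides $a$, take $x=0$. Otherwise $\#\F_v\geq7$, and the reduction of $P_1P_2$ is either separable or of the form $x^2Q(x)$ with $Q$ a separable quadratic. In the first case, the genus one curve $s^2=P_1P_2$ has good reduction and hence infinitely many $k_v$-points. In the second case, the conic $s^2=Q(x)$ has an $\F_v$-point with $xs\neq0$, and Hensel's lemma applies.

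So~\eqref{eq:Chatelet} is everywhere locally soluble for all $t$. The corresponding Ch\^atelet surface has a Brauer--Manin obstruction to the Hasse principle for only finitely many square classes $t$~\cite[Theorem~1.3]{PoonenSquares}. For all other classes its rational points are Zariski dense~\cite{CTSSD}. Hence $D$ contains all but finitely many square classes.

It remains to show that $D$ contains no unit $t$ of $\OO_k$. A solution of~\eqref{eq:Chatelet} would give $(\pi t,P_1)_v=(\pi t,P_2)_v$ for all $v$. We compute this symbol.
\begin{itemize}
\item At archimedean places it is $1$, since $P_1$ is totally positive.
\item If $v\mid a$ it is $1$, since $P_1\sim1$ when $v(x)<-v(2)$ and $P_2\sim1$ otherwise.
\item If $v\nmid a$ is finite and $v\neq v_0$ it is $1$, since $\pi t$ is a unit and one of $P_1,P_2$ has even valuation.
\item At $v_0$ it is $-1$, since $P_1\sim c$ when $v_0(x)>0$ and $P_2\sim a$ otherwise.
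\end{itemize}
This contradicts Hilbert reciprocity.
\end{proof}

\subsection{Three unknowns}

We need Schinzel's hypothesis only through the following consequence for a single polynomial; see~\cite[\S4]{CTSD}.

\medskip
\noindent{\bf Consequence of Schinzel's hypothesis:} Let $R\in k[y]$ be irreducible and let $T$ be a sufficiently large finite set of places. Given $y_v\in k_v$ for the finite places $v\in T$, there is a $y\in k$ arbitrarily close to every $y_v$ such that $R(y)$ is a unit at all places outside $T$, with at most one exception.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:two}, it suffices to construct, under Schinzel's hypothesis, a $p$-admissible set of width at most $3$ for each odd prime $p$. Choose $v_0$ and $b_0$ as in \S\ref{sec:obstruction}, a totally positive $a\in k^\times$ with $v_0(a)=1$, and a set $S$ so large that $a$ is a unit outside $S$. Let $Z$ and $P$ be as in Lemma~\ref{lem:Z}. Let $D_1$ be the set of $t\in k$ for which
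\[
s^2-ar^2=1-Z(ty^p)
\]
has a solution $(y,r,s)\in k^3$ with $ty^p$ regular. This is a union of cosets of $k^{\times p}$, and the coordinates $(t,y,r)$ show that it has width at most $3$. Since $a$ is a unit outside $S$, Proposition~\ref{prop:obstruction} gives $D_1\subseteq\Gamma\setminus k^{\times p}$.

Let $\theta$ be a root of $P$. The polynomial $R(y):=P(ty^p)$ is irreducible unless $\theta/t$ is a $p$-th power in $k(\theta)$. This excludes only finitely many cosets of $k^{\times p}$, because $k^\times/k^{\times p}\to k(\theta)^\times/k(\theta)^{\times p}$ has finite kernel. By Lemma~\ref{lem:cosets}, it suffices to show that $t\in D_1$ when $t\in\Gamma$ and $R$ is irreducible.

Take a sufficiently large $T\supseteq S$. For each finite $v\in T$ there is a $y_v\in k_v$ with $ty_v^p$ regular and $(a,R(y_v))_v=1$. At $v_0$, take $ty_v^p=1$ and use~\eqref{eq:atv0}. For $v\in S_0$, use Lemma~\ref{lem:Z}(ii). For $v\notin S$, take $y_v$ near $0$; then $R(y_v)\sim-b_0$, and both $a$ and $b_0$ are units. Schinzel's hypothesis now gives $y\in k$ with $ty^p$ regular such that $(a,R(y))_v=1$ at all places but at most one. By reciprocity there is no exception. Hence $1-Z(ty^p)\sim R(y)$ is a norm from $k(\sqrt a)$, and $t\in D_1$.
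\end{proof}

\subsection{Five unknowns}

Without Schinzel's hypothesis we cannot control the primes dividing $1-Z(ty^p)$. We will therefore choose $a$ after $y$. To preserve the obstruction, our equation must restrict the places at which $a$ has odd valuation.

Fix an odd prime $p$. We make the following choices, in order.
\begin{itemize}
\item Let $v_2,v_3\nmid2p$ be distinct finite places, and let $\beta\in k$ satisfy $v_2(\beta)=v_3(1-\beta)=1$.
\item The place $v_3$ ramifies in $k(\sqrt{1-\beta})$ but not in $k_1$. So some $k$-automorphism of $k_1(\sqrt{1-\beta})$ is nontrivial on both fields. Let $v_0,v_1\nmid 2p$ be distinct places with this Frobenius element, at which $\beta$ and $1-\beta$ are units, and with $\#\F_{v_0}$ so large that $v_0$ is suitable.
\item As $1-\beta$ is a nonsquare unit at $v_0$ and $v_1$, there is a $c\in k^\times$ such that $(c,1-\beta)_v=-1$ exactly for $v\in\{v_0,v_1\}$. Both $v_0(c)$ and $v_1(c)$ are odd. After multiplying $c$ by a norm from $k(\sqrt{1-\beta})$, we may assume that $c$ is a square at $v_2$ and $v_3$.
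\item Let $v_4$ be a finite place at which $2$, $p$, $\beta$, $1-\beta$ and $c$ are units. Let $b_0$ satisfy~\eqref{eq:b0}, with $v_2(b_0)=v_3(b_0)=0$ and $v_4(b_0)=1$.
\item Let $S$ consist of the archimedean places and the places at which one of $2$, $p$, $\beta$, $1-\beta$, $c$, $b_0$ is not a unit. It contains $v_0,\dots,v_4$.
\end{itemize}
Let $Z(u)$ be the function attached to $v_0$, $b_0$ and $S$ by Lemma~\ref{lem:Z}.

For an indeterminate $Z$ with $p$-th roots $z_1,\dots,z_p$, put $A_0=1-\beta$ and $A_i=1-z_i$ for $1\leq i\leq p$. Define
\[
G(Z,w):=\prod_{\sigma\in\{\pm1\}^{p+1}}\Bigl(w-\sum_{i=0}^p\sigma_i\sqrt{A_i}\Bigr).
\]
This is a polynomial in $w$ and the $A_i$ that is symmetric in $A_1,\dots,A_p$, so it lies in $k[Z,w]$. It is monic of even degree in $w$.

\begin{lemma}\label{lem:G}
The polynomial $G(Z,\cdot\,)$ is separable for all but finitely many $Z\in k$. Moreover, let $Z,w\in k$ satisfy $Z\neq0,1$ and $G:=G(Z,w)\neq0$. Then for every place $v$,
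\[
(G,1-\beta)_v=(G,1-Z)_v=1,
\]
and $(G,1-z)_v=1$ for every $z\in k$ with $z^p=Z$.
\end{lemma}

\begin{proof}
The functions $1$ and $\sqrt{1-\zeta z}$, for $\zeta\in\mu_p$, are linearly independent over $\kbar$. So the discriminant of $G$ is a nonzero polynomial in $Z$.

Let $I\subseteq\{0,\dots,p\}$ be nonempty, and consider the product of those factors of $G$ with $\prod_{i\in I}\sigma_i=1$. It is invariant under sign changes of the square roots that involve an even number of indices in $I$. It therefore has the form $Q_1+Q_2\prod_{i\in I}\sqrt{A_i}$, where $Q_1,Q_2\in\Z[w,A_0,\dots,A_p]$ are invariant under the permutations that preserve $I$. Changing the sign of one $\sqrt{A_i}$ with $i\in I$ gives the product of the remaining factors, so
\[
G=Q_1^2-Q_2^2\prod_{i\in I}A_i.
\]
The values of $Q_1$ and $Q_2$ lie in $k$ when $I=\{0\}$, when $I=\{1,\dots,p\}$, and when $I=\{i\}$ with $z_i\in k$. Since $A_1\cdots A_p=1-Z$, the lemma follows.
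\end{proof}

Let $D_1$ be the set of $t\in k$ for which the equation
\begin{equation}\label{eq:main}
s^2=c\;G(Z,w)\;f_Z(x)\;f_\beta\bigl(r^2xf_Z(x)\bigr),\qquad\text{where }Z=Z(ty^p),
\end{equation}
has a solution $(y,w,x,r,s)\in k^5$ with $ty^p$ regular and $s\neq0$. This is a union of cosets of $k^{\times p}$, and the coordinates $(t,y,w,x,r)$ show that it has width at most $5$.

\begin{prop}\label{prop:sound}
We have $D_1\subseteq\Gamma\setminus k^{\times p}$.
\end{prop}

\begin{proof}
Given a solution, write $G=G(Z,w)$, $a=f_Z(x)$ and $X=r^2xa$. Then $a\sim cGf_\beta(X)$. Both $G$ and $f_\beta(X)$ are norms from $k(\sqrt{1-\beta})$, so
\[
(a,1-\beta)_{v_0}=(c,1-\beta)_{v_0}=-1.
\]
Thus $v_0(a)$ is odd. Also $(a,1-Z)_v=1$ for all $v$, because $a$ is a value of $f_Z$. Proposition~\ref{prop:obstruction}(i) gives $t\in\Gamma$.

Suppose that $t\in k^{\times p}$, and let $z$ and $v\notin S$ be as in Proposition~\ref{prop:obstruction}(ii). Since $Z$ is a unit at $v$ and $v(f_Z(x))$ is odd, we have $v(x)=0$. So $X$ is zero or has odd valuation. As $\beta$ is a unit, $v(f_\beta(X))$ is even. As $c$ is a unit, we conclude that $v(G)$ is odd.

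The square classes $\alpha$ with $(G,\alpha)_v=1$ are then $1$ and $-G$. By Lemma~\ref{lem:G}, each of $1-z$ and $\Phi(z)=(1-Z)/(1-z)$ lies in one of these two classes. Since $(a,\Phi(z))_v=-1$, we must have $\Phi(z)\sim-G$, and so $v(\Phi(z))>0$. Then $1-z$ is a unit, hence a square in $k_v$. This gives $(a,\Phi(z))_v=(a,1-Z)_v=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:complete}
If $k$ has Property \textup{(F)}, then $\Gamma\setminus k^{\times p}\subseteq D_1$.
\end{prop}

\begin{proof}
Let $t\in\Gamma\setminus k^{\times p}$.

\smallskip
\textbf{Step 1: The choice of $y$.}
By Lemma~\ref{lem:Z}(iii), the function $y\mapsto1-Z(ty^p)$ has a simple zero in $\kbar^\times$. Choose $v_5\notin S$ such that this zero is defined over $k_{v_5}$. By weak approximation, there is a $y\in k$ with $ty^p$ regular such that $Z:=Z(ty^p)$ has the following properties.
\begin{itemize}
\item The element $1-Z$ is a square at $v_0$ and at $v_1$. Here we use~\eqref{eq:atv0} and Lemma~\ref{lem:Z}(ii).
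\item The valuations $v_2(Z)$ and $v_3(Z)$ are negative. Here we take $y$ near $0$. Both are multiples of $4$ by Lemma~\ref{lem:Z}(i), so $v_2$ and $v_3$ are good for $Z$.
\item The valuation $v_4(Z)$ is positive. Here we use Lemma~\ref{lem:Z}(ii). It is odd, since $Z\sim b_0$.
\item The valuation $v_5(1-Z)$ is positive and odd. Here we take $y$ near the simple zero.
\item The polynomial $G(Z,\cdot\,)$ is separable. This excludes finitely many $y$.
\end{itemize}
Note that $Z\in t^{-m}k^{\times p}$ is not a $p$-th power in $k$. Let $\Sigma$ consist of $S$ and the places at which $Z$ or $1-Z$ is not a unit.

\smallskip
\textbf{Step 2: The choice of $a$.}
Put $k'=k(\mu_p)$, $K=k'(z_1)$ and $L=K(\sqrt{A_0},\dots,\sqrt{A_p})$. The field $L$ is Galois over $k$ and contains the roots of $G(Z,\cdot\,)$. Since $Z\notin k^{\times p}$ and $p\nmid[k':k]$, we have $[K:k']=p$. Define a character of $k(\Sigma,2)$ by
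\[
\lambda(\alpha):=(c,\alpha)_{v_0}(c,\alpha)_{v_1}.
\]
We claim that $\lambda(\alpha)=1$ if $\alpha$ is a square in $L$. By Kummer theory, such an $\alpha$ is a product of some of the $A_i$, up to a square in $K$. Take norms to $k'$. Since $p$ is odd and $A_i$ has norm $1-Z$ for $i\geq1$, we find that $\alpha$ or $\alpha(1-Z)$ is a square in $k'(\sqrt{1-\beta})$. As $\lambda(1-Z)=1$, we may assume that $\alpha$ is. The places $v_0$ and $v_1$ are unramified in $k'(\sqrt{1-\beta})$ with the same Frobenius element, and $c$ has odd valuation at both. So $(c,\alpha)_{v_0}=(c,\alpha)_{v_1}$, proving the claim.

By the claim and the Chebotarev density theorem, there is a place $q\notin\Sigma$ that splits completely in $L$ and has $(\,\cdot\,/q)=\lambda$. Lemma~\ref{lem:global} gives $a\in k^\times$ such that $a\sim c$ at $v_0$ and $v_1$, $a\sim1$ at the other places of $\Sigma$, and $q$ is the unique place outside $\Sigma$ at which $a$ has odd valuation.

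\smallskip
\textbf{Step 3: The choice of $w$.}
Let $q'\notin\Sigma\cup\{q\}$ be another place that splits completely in $L$. Over $k_q$ and $k_{q'}$ the polynomial $G(Z,\cdot\,)$ has a simple root, so it takes values in every square class. Over any completion its values near $\infty$ are squares. So we can choose $w\in k$ such that $G:=G(Z,w)$ is a nonzero square at all places of $\Sigma$, satisfies $G\sim ca$ at $q$, and has odd valuation at $q'$.

\smallskip
\textbf{Step 4: The choice of $x$, $r$ and $s$.}
We apply Proposition~\ref{prop:Kummer} with
\[
B_1=\beta,\qquad B_2=Z,\qquad \xi_1=\varepsilon=caG,\qquad \xi_2=a.
\]
The valuations at $q'$ and $q$ show that $\xi_i\notin\langle B_i\rangle$. To verify condition (1), we choose the $d_v$ as follows.
\begin{itemize}
\item Let $v\in\{v_0,v_1,q\}$. Then $\xi_1=\varepsilon\sim1$ and $1-Z\sim1$. Lemma~\ref{lem:local}(d) gives $d_v$ with $\xi_2\in W_v(Z,d_v)$.
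\item Let $v\in\Sigma\setminus\{v_0,v_1\}$. Then $\xi_2\sim1$ and $\xi_1=\varepsilon\sim c$. Lemma~\ref{lem:local}(d) gives $d_v$ with $c\in W_v(\beta,d_v)$. At $v_2,\dots,v_5$ we may and do take $d_v=1$. Indeed, $c$ is a square at $v_2$ and $v_3$, and it is a unit at $v_4$ and $v_5$, which are good for $\beta$.
\item Let $v\notin\Sigma\cup\{q\}$ with $v(G)$ even. Take $d_v=1$ and use Lemma~\ref{lem:local}(a).
\item Let $v\notin\Sigma\cup\{q\}$ with $v(G)$ odd. By Lemma~\ref{lem:G}, the unit $1-\beta$ is a square at $v$. Lemma~\ref{lem:local}(d) gives $d_v$ with $\xi_1\in W_v(\beta,d_v)$. Since $v(\xi_1)$ is odd, Lemma~\ref{lem:local}(a) shows that $v(d_v)$ is odd. Then $v(\varepsilon d_v)$ is even, so $\xi_2\in U_v=W_v(Z,\varepsilon d_v)$.
\end{itemize}
Condition (2) holds with the places $v_2,v_3,v_4,v_5$ attached to $\beta,\,1-\beta,\,Z,\,1-Z$ respectively. We obtain $X,x\in k^\times$ with
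\[
f_\beta(X)\sim caG,\qquad f_Z(x)\sim a,\qquad Xx\sim a.
\]
Hence $X=r^2xf_Z(x)$ for some $r\in k$, and $cGf_Z(x)f_\beta(X)$ is a nonzero square. This is a solution of~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For odd $p$, Propositions~\ref{prop:sound} and~\ref{prop:complete} show that $\Gamma\setminus k^{\times p}$ has width at most $5$. Lemma~\ref{lem:cosets} then gives a $p$-admissible set of width at most $5$. Proposition~\ref{prop:two} gives one for $p=2$. The theorem follows from Lemma~\ref{lem:reduction}.
\end{proof}

\section{Open Problems}\label{sec:problems}

We expect that three is the least possible number of unknowns for every $k$ and every $n\geq2$. Our results fall short of this in two ways.

\begin{problem}
Prove Theorem~\ref{thm:three} for all $n$ without Schinzel's hypothesis.
\end{problem}

By our proof, it would suffice to know that an everywhere locally soluble surface $s^2-ar^2=R(y)\neq 0$, with $R$ irreducible of even degree, has a Zariski dense set of rational points. This is known in degree $4$~\cite{CTSSD}, but the degree of our polynomial $R$ grows with $p$.

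\begin{problem}
Show that $k^\times\setminus k^{\times n}$ is not diophantine with two unknowns.
\end{problem}

A definition with two unknowns would give a one-parameter family of curves whose fibers over the non-$n$-th powers, and no others, have rational points. Sun has made the analogous conjecture for the complement of a ring of $S$-integers~\cite[Conjecture~1.2]{Sun3}.

\end{document}
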